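\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\link}{\operatorname{lk}}
\newcommand{\e}{\mbox{-}}

\begin{document}

\title{\Large\bf The Pachner graph of flag $2$-spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em
Burton, Datta and Spreer proved that any two $n$-vertex flag $2$-spheres other than the double
cone are joined by a sequence of edge flips through flag $2$-spheres. We give a short,
self-contained proof by induction on $n$. It rests on one observation: if a flag $2$-sphere is not
a double cone, then all spheres obtained from it by subdividing one edge are joined by such
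sequences.
}

\medskip

\section{Introduction}

By a classical theorem of Wagner \cite{Wagner}, edge flips connect any two triangulated
$2$-spheres with the same number of vertices. It is natural to ask which properties can be
maintained along the way. Mori, Nakamoto and Ota \cite{MNO} showed that Hamiltonicity is one of
them. Komuro, Nakamoto and Negami \cite{KNN} showed the same for having minimum degree at least
four, provided that the double cone $\Gamma_n$ over the $(n-2)$-gon is excluded.

Being {\em flag} is stronger than either property, since it forbids all separating $3$-cycles.
The main theorem of Burton, Datta and Spreer \cite[Theorem~3.1]{BDS} says that it too can be
maintained, again with $\Gamma_n$ as the only exception. Their proof, the only earlier one known
to us, cuts the sphere into two quadrilaterals and brings each into a normal form while its
boundary is kept fixed. This takes five lemmas. They include the treatment of an exceptional
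family of quadrilaterals, a case analysis for merging two quadrilaterals, and an induction built
around a six-step procedure. (We refer throughout to the arXiv version of \cite{BDS}. Its results
on stacked spheres are independent of this theorem and are not considered here.)

\medskip

In this article we reprove the theorem in full (Theorem~\ref{thm:main}), by induction on the
number of vertices of the whole sphere. After at most one flip, a flag $2$-sphere other than the
octahedron is a smaller flag $2$-sphere with one edge subdivided. The subdividing vertex can be
moved to any other edge, unless the smaller sphere is a double cone. It can therefore be kept out
of the way while the induction hypothesis is applied. No quadrilateral has to be normalised, and
the only outside facts we use are Euler's formula and the Jordan curve theorem.

\medskip

Several ingredients have precedents. The scheme of removing a vertex of small degree, and then
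moving it around in order to lift flips, is the one Negami \cite{Negami} used for unrestricted
flips and vertices of degree three. The theorem of \cite{KNN} is the closest relative of
Theorem~\ref{thm:main}, although its intermediate spheres need not be flag. We have not compared
its proof with ours, and we claim no novelty for the general idea of moving a vertex of degree
four. Indeed, the Transport Lemma \cite[Lemma~3.4]{BDS} moves such vertices between adjacent
quadrilaterals. Our Lemma~\ref{lem:reduce} is a variant of the known reduction of flag
$2$-spheres to the octahedron, see \cite{BM,Volodin}, and its flip at a vertex of degree five also
occurs in \cite[Lemma~3.7]{BDS}. Edge subdivisions of flag complexes are studied by Lutz and Nevo
\cite{LN}. Our contribution is Lemma~\ref{lem:slide}, together with the observation that it makes
the induction work among flag spheres. None of the results just cited is used below.

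\section{Preliminaries} \label{sec:prelims}

\subsection{Flag $2$-spheres}

A {\em triangulated $2$-sphere} $S$ is a simplicial complex homeomorphic to the $2$-sphere. As in
\cite{BDS}, isomorphic complexes are identified. The neighbours of a vertex $v$ form a cycle
$\link(v)$, the {\em link} of $v$, whose length is the degree $\deg(v)$. The triangles containing
$v$ form its {\em star}. By Euler's formula, some vertex has degree at most five.

\begin{definition}
A triangulated $2$-sphere is {\em flag} if each of its $3$-cycles bounds a triangle and it is not
the boundary of the tetrahedron.
\end{definition}

In a flag $2$-sphere, two adjacent neighbours of $v$ span a triangle with $v$. Moreover, a link of
length three would bound a triangle and close up the boundary of a tetrahedron. Hence
\begin{equation} \label{eq:link}
  \text{every link in a flag $2$-sphere is an induced cycle of length at least four.}
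\end{equation}

For $n \geq 6$, the {\em double cone} $\Gamma_n$ consists of two cones over a common
$(n-2)$-cycle, the {\em equator}. The edges at the two apices are called {\em spokes}. Double
cones are flag, and $\Gamma_6$ is the octahedron.

\subsection{Edge flips and edge subdivisions}

Let $abc$ and $abd$ be the two triangles at an edge $ab$ of a flag $2$-sphere $S$. By
\eqref{eq:link} applied to $a$, the vertices $c$ and $d$ are not adjacent. So each of the
following operations yields a triangulated $2$-sphere.
\begin{itemize}
  \item The {\em flip} $ab \mapsto cd$ replaces the two triangles by $acd$ and $bcd$.
  \item The {\em subdivision} of $ab$ replaces them by the cone from a new vertex $u$ over the
        cycle $a\e c\e b\e d\e a$. We write $S_{ab}$ for the result.
\end{itemize}
Operations at two edges which lie in no common triangle change disjoint pairs of triangles, and
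thus commute.

\begin{lemma} \label{lem:flag}
The sphere $S_{ab}$ is flag. If $a$ and $b$ are the only common neighbours of $c$ and $d$, then
the result of the flip $ab \mapsto cd$ is flag as well.
\end{lemma}

\begin{proof}
In both cases, a $3$-cycle without new edges is a $3$-cycle of $S$ avoiding the edge $ab$. It
bounds a triangle of $S$, and this triangle is retained. Any other $3$-cycle passes through $u$,
whose neighbours induce the cycle $a\e c\e b\e d\e a$, or through $cd$, in which case its third
vertex is $a$ or $b$. So it bounds a new triangle. Finally, $ab$ is no longer an edge, so the
result is not the boundary of the tetrahedron.
\end{proof}

The {\em Pachner graph} $\mathcal{F}_n$ has the $n$-vertex flag $2$-spheres as its nodes, two of
them being adjacent if they differ by a flip. We write $T \sim T'$ if $T$ and $T'$ lie in the same
component. Every edge of $\Gamma_n$ has an end of degree four, which a flip of that edge would
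turn into a vertex of degree three. Therefore, as noted in \cite{BDS},
\begin{equation} \label{eq:isolated}
  \text{$\Gamma_n$ is an isolated node of $\mathcal{F}_n$.}
\end{equation}

\section{The Pachner graph {\boldmath$\mathcal{F}_n$} of flag $2$-spheres} \label{sec:flag}

This section is devoted to the following statement.

\begin{theorem}[Burton, Datta, Spreer \cite{BDS}] \label{thm:main}
Any two $n$-vertex flag $2$-spheres $T, T' \neq \Gamma_n$ satisfy $T \sim T'$.
\end{theorem}

We use the same target sphere as \cite{BDS}, described as a subdivision.

\begin{definition}
For $n \geq 7$, let $A_n$ be the double cone $\Gamma_{n-1}$ with one spoke subdivided. By
symmetry, the choice of the spoke does not matter.
\end{definition}

Subdividing an edge of the equator of $\Gamma_{n-1}$ gives $\Gamma_n$ instead. For $n \geq 8$,
subdivide a spoke of $\Gamma_{n-2}$ and an edge $f$ of the equator disjoint from it. Doing this in
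both orders shows that
\begin{equation} \label{eq:An}
  A_n = (A_{n-1})_f .
\end{equation}

The proof has three steps. Lemma~\ref{lem:reduce} removes a vertex, Lemma~\ref{lem:slide} shows
that it does not matter where the vertex is put back, and Lemma~\ref{lem:lift} deduces that flips
of the smaller sphere can be followed in the larger one. The induction is carried out at the end
of the section.

\begin{lemma}[Reduction Lemma] \label{lem:reduce}
For every flag $2$-sphere $T \neq \Gamma_6$ there are a flag $2$-sphere $S$ and an edge $e$ of $S$
such that $T \sim S_e$.
\end{lemma}

\begin{proof}
Let $w$ be a vertex of minimum degree $k \in \{4,5\}$, with link $a_1 \e \cdots \e a_k \e a_1$.

Suppose that $a_1, a_3$ have a common neighbour $x$, and $a_2, a_4$ have a common neighbour $y$,
both outside the star of $w$. The cycle $w\e a_1\e x\e a_3\e w$ separates $a_2$ from $a_4$, so
$x=y$. Since $T$ is flag, $xa_1a_2$, $xa_2a_3$ and $xa_3a_4$ are triangles. Thus $\deg(a_2)=4$,
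and so $k=4$. Then $xa_4a_1$ is a triangle too, and $T=\Gamma_6$, a contradiction.

After shifting the labels, we may therefore assume that $a_1$ and $a_3$ have no common neighbour
outside the star of $w$. By \eqref{eq:link} they are not adjacent, and their common neighbours are
$w$, $a_2$ and, only if $k=4$, also $a_4$.

\smallskip
\noindent{\bf Case $k=4$:} Replace the star of $w$ by the triangles $a_1a_2a_3$ and $a_1a_3a_4$.
This gives a triangulated $2$-sphere $S$ with $T=S_{a_1a_3}$. The $3$-cycles of $S$ through the
edge $a_1a_3$ bound the two new triangles, and all others bound triangles of $T$ avoiding $w$. As
$a_2a_4$ is not an edge, $S$ is not the boundary of the tetrahedron. So $S$ is flag.

\smallskip
\noindent{\bf Case $k=5$:} By Lemma~\ref{lem:flag}, the flip $wa_2 \mapsto a_1a_3$ gives a flag
$2$-sphere, in which $w$ has degree four. It is not $\Gamma_6$ by \eqref{eq:isolated}, so the
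previous case applies to it.
\end{proof}

\begin{lemma}[Sliding Lemma] \label{lem:slide}
Let $S$ be a flag $2$-sphere which is not a double cone. Then $S_e \sim S_f$ for all edges $e$ and
$f$ of $S$.
\end{lemma}

\begin{proof}
Colour each edge $e$ of $S$ by the component of the Pachner graph that contains $S_e$. We have to
show that only one colour occurs. We first look at the edges at a single vertex $a$.

\medskip
\noindent{\bf Claim 1:} If $\deg(a) \geq 5$, then all edges at $a$ have the same colour.

\smallskip
Let $d,b,c,g$ be consecutive vertices of $\link(a)$. It suffices to compare $ab$ with $ac$. In
$S_{ab}$, the new vertex $u$ has the neighbours $a,d,b,c$. By \eqref{eq:link} and
$\deg(a)\geq 5$, the vertex $g$ is adjacent to neither $b$ nor $d$. Hence, by
Lemma~\ref{lem:flag}, the flip $ac \mapsto ug$ turns $S_{ab}$ into a flag $2$-sphere. This sphere
is $S$ with the triangles $adb$, $abc$, $acg$ replaced by the cone from $u$ over the pentagon
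$a\e d\e b\e c\e g\e a$, see Figure~\ref{fig:slide}. By symmetry, the flip $ab \mapsto ud$ turns
$S_{ac}$ into the same sphere. So $S_{ab} \sim S_{ac}$.

\begin{figure}[htb]
\centering
\newcommand{\pentagonwith}[1]{%
  \coordinate (a) at (0,0);       \coordinate (d) at (-1.3,0.7);
  \coordinate (b) at (-0.75,1.9); \coordinate (c) at (0.75,1.9);
  \coordinate (g) at (1.3,0.7);   \coordinate (u) at (#1);
  \draw (a)--(d)--(b)--(c)--(g)--cycle;
  \foreach \p in {a,b,c,d,g,u} {\fill (\p) circle (1.6pt);}
  \node[below] at (a) {$a$}; \node[left] at (d) {$d$}; \node[above] at (b) {$b$};
  \node[above] at (c) {$c$}; \node[right] at (g) {$g$};}
\begin{tikzpicture}[scale=0.95]
  \begin{scope}
    \pentagonwith{-0.375,0.95}
    \draw (u)--(a) (u)--(d) (u)--(b) (u)--(c) (a)--(c);
    \node at (-0.52,0.67) {$u$}; \node at (0,-0.8) {$S_{ab}$};
  \end{scope}
  \draw[->] (1.9,1.2) -- node[above] {\small $ac\mapsto ug$} (3.3,1.2);
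  \begin{scope}[xshift=5.2cm]
    \pentagonwith{0,1.05}
    \draw (u)--(a) (u)--(d) (u)--(b) (u)--(c) (u)--(g);
    \node at (0,1.4) {$u$};
  \end{scope}
  \draw[<-] (7.1,1.2) -- node[above] {\small $ab\mapsto ud$} (8.5,1.2);
  \begin{scope}[xshift=10.4cm]
    \pentagonwith{0.375,0.95}
    \draw (u)--(a) (u)--(g) (u)--(b) (u)--(c) (a)--(b);
    \node at (0.52,0.67) {$u$}; \node at (0,-0.8) {$S_{ac}$};
  \end{scope}
\end{tikzpicture}
\caption{Sliding the subdividing vertex around a vertex $a$ of degree at least five.
\label{fig:slide}}
\end{figure}

\medskip
\noindent{\bf Claim 2:} If $\deg(a)=4$, then opposite edges at $a$ have the same colour.

\smallskip
Let $\link(a) = b\e c\e b'\e d\e b$. The star of $a$ is the path $b\e a\e b'$ coned to both $c$
and $d$. In $S_{ab}$ this path becomes $b\e u\e a\e b'$, and in $S_{ab'}$ it becomes
$b\e a\e u\e b'$. So exchanging $a$ and $u$ is an isomorphism between these two spheres.

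\medskip
Call a vertex {\em mixed} if its edges do not all have the same colour. By the two claims, a mixed
vertex has degree four, and the edges around it alternate between two colours. Suppose that more
than one colour occurs. As $S$ is connected, it has a mixed vertex.

We show that some vertex $c$ has only mixed neighbours. This is clear if all vertices are mixed.
Otherwise, choose a vertex $c$ which is not mixed but has a mixed neighbour. If $abc$ is a
triangle and $a$ is mixed, then $ab$ and $ac$ have different colours, while $ac$ and $bc$ have the
same colour. So $b$ is mixed. Going around $\link(c)$, we find that all its vertices are mixed.

Thus all neighbours of $c$ have degree four. Each edge of $\link(c)$ spans a triangle with exactly
one vertex other than $c$. For two consecutive edges this vertex is the same, because their common
end has degree four. Hence it is the same for all edges of $\link(c)$, and $S$ is a double cone
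over $\link(c)$, a contradiction.
\end{proof}

\begin{lemma}[Lifting Lemma] \label{lem:lift}
Let $S \sim S'$ be flag $2$-spheres, where $S$ is not a double cone. Then $S_e \sim S'_f$ for all
edges $e$ of $S$ and $f$ of $S'$.
\end{lemma}

\begin{proof}
By \eqref{eq:isolated}, no sphere on a path from $S$ to $S'$ is a double cone. A path of length
zero is covered by Lemma~\ref{lem:slide}, so it suffices to treat a single flip $ab \mapsto cd$.
Choose an edge $h$ of $S$ other than the five edges of $abc$ and $abd$. The same flip turns $S_h$
into $S'_h$, and both are flag by Lemma~\ref{lem:flag}. Using Lemma~\ref{lem:slide} in $S$ and in
$S'$, we obtain $S_e \sim S_h \sim S'_h \sim S'_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $n$ that if an $n$-vertex flag $2$-sphere $T$ is not a double cone, then
$n \geq 7$ and $T \sim A_n$. By Lemma~\ref{lem:reduce}, we have $T \sim S_e$ for a flag $2$-sphere
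$S$ with $n-1$ vertices.

If $S$ is a double cone, then $n \geq 7$ and $S_e$ is $\Gamma_n$ or $A_n$. The first option is
ruled out by \eqref{eq:isolated}, so $T \sim A_n$. For the smallest possible $n$ this is the only
case, which starts the induction.

If $S$ is not a double cone, then $n-1 \geq 7$ and $S \sim A_{n-1}$ by the induction hypothesis.
Now Lemma~\ref{lem:lift} and \eqref{eq:An} give
\[
  T \;\sim\; S_e \;\sim\; (A_{n-1})_f \;=\; A_n . \qedhere
\]
\end{proof}

\begin{remark}
For $n \geq 8$, the sphere $A_n$ has four vertices of degree at least five, whereas $\Gamma_n$ has
two. So $\mathcal{F}_n$ has exactly two components, one of which is the single node $\Gamma_n$.
\end{remark}

\end{document}
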